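\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\hU}{\hat U}
\newcommand{\bs}{\bar c^{*}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\FP}{{\rm FP}}

\begin{document}

\title{Background Dependence of Lattice Yang-Mills Theory\\
as a Global Canonical Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We prove that on a finite lattice the Yang-Mills vertex functionals in
any two backgrounds are related by a globally defined Batalin-Vilkovisky
canonical transformation. Previous results either assume the
Slavnov-Taylor identity beyond perturbation theory or are formal
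expansions. Here the identity is derived, with a non-vanishing partition
function, for every smooth positive gauge-fixing weight normalized on
the gauge orbits. For each $\xi>0$ this class contains gauges that
coincide with the Faddeev-Popov background $R_\xi$-gauge in a region
free of Gribov copies. The transformation exists for all couplings, mean
fields and backgrounds, is gauge covariant, and requires no path between
the backgrounds. It comes from a normal form of the vertex functional in
which the BRST transformations are the classical ones. For a range of
gauges we also bound the redefinition of the gauge field by a decaying
exponential, uniformly in the volume and in the coupling.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In the Background Field Method (BFM)~\cite{bfm} the gauge is fixed
relative to a reference connection $\hat A_\mu$, so that the vertex
functional $\Gamma$ obeys a linear Ward identity. The price is a
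dependence of $\Gamma$ on a second gauge field. In perturbation theory
this dependence is governed by an extended Slavnov-Taylor (ST) identity,
in which the background has a BRST partner $\Omega_\mu$~\cite{omega},
and it drops out of physical observables~\cite{bet}. The resulting
relations between background and quantum amplitudes are also a basic
input of Schwinger-Dyson studies of the infrared sector~\cite{sde}.

Building on the Landau gauge analysis of~\cite{BQ1},
Quadri~\cite{Quadri} showed that in any background $R_\xi$-gauge the
extended ST identity implies
\be
\frac{\delta\Gamma}{\delta\hat A_\mu}
=-\Big(\frac{\delta\Gamma}{\delta\Omega_\mu},\Gamma\Big)
\qquad\mbox{at }\Omega_\mu=0 ,
\label{old}
\ee
where $(\cdot,\cdot)$ is the Batalin-Vilkovisky (BV) bracket. An
infinitesimal change of background is therefore a canonical
transformation. The statement extends beyond perturbation theory on the
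assumption, made explicitly in~\cite{Quadri}, that the functional
identities survive there.

Binosi and Quadri then integrated eq.~(\ref{old}), under the same
assumption, as a formal Lie series in $\hat A_\mu$~\cite{BQ2,BQ3}. The
dependence on the gauge parameter~\cite{Nielsen} was treated similarly
in~\cite{flow}. For the lattice, Ref.~\cite{BQ3} suggests a version with
external ghosts, to be used separately in the domain of each Gribov
copy. Canonical transformations also underlie the all-order
renormalization theorems of~\cite{ren}. Taslimi Tehrani and
Zahn~\cite{TZ} proved background independence without expanding in the
background, working with formal series in $\hbar$ and locally in the
space of classical solutions.

A non-perturbative theorem has to overcome three difficulties. The first
is the ST identity itself. The lattice BFM is well established in
perturbation theory~\cite{latbfm}, and the minimal Landau background
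gauge has been implemented numerically~\cite{CM}. However, in the
BRST-invariant Faddeev-Popov (FP) integral the Gribov
copies~\cite{Gribov} cancel and every expectation value becomes
$0/0$~\cite{Neuberger}. The known remedies include modified gauge
conditions, studied mainly for $U(1)$ and $SU(2)$~\cite{modified},
partial gauge fixing~\cite{equiv}, and a mass term that spoils
nilpotency~\cite{CF}. In the continuum a nilpotent symmetry of the
Gribov-Zwanziger action is known~\cite{GZ}. To our knowledge, none of
these has led to a non-perturbative construction of $\Gamma$ as a
function of the background.

The second difficulty is analytic: the Legendre transform must exist,
and the flow~(\ref{old}) must not run into a singularity. The third is
topological. The homotopy $\hat A_\mu\to t\hat A_\mu$ used
in~\cite{Quadri} is not gauge covariant, and it is not defined for a
connection on a non-trivial bundle.

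In this paper we resolve these difficulties on an arbitrary finite
lattice. We describe a gauge by a probability density on each orbit, as
proposed by Zwanziger and by Parrinello and Jona-Lasinio~\cite{ZPJL}
(see~\cite{copies} for related averages over copies). We show that every
smooth positive density has an exact BRST extension, and that the
corresponding vertex functional satisfies
\be
\Gamma_{\hU}\circ\Phi_{\hU}=\Gamma_\inv .
\label{intro}
\ee
Here $\hU$ is any lattice background, $\Phi_{\hU}$ is a canonical
transformation defined on the whole range of the mean link field, and
$\Gamma_\inv$ depends neither on the background nor on the gauge. No
expansion in the coupling, in the background or in the gauge field is
made. The transformation is obtained by deforming the density at fixed
background. This adapts Moser's argument for volume forms~\cite{Moser},
which is known in lattice gauge theory through trivializing
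maps~\cite{Luscher}. We do not take the continuum limit.

\medskip
In Sect.~\ref{sec.2} we construct the vertex functional and derive its
ST and Ward identities. In Sect.~\ref{sec.3} we compare the construction
with the FP prescription. We show that the identities assumed
in~\cite{Quadri} cannot all hold on the lattice, and we exhibit
$R_\xi$-gauges that retain the ones needed for eq.~(\ref{old}). The main
result, eq.~(\ref{intro}), is proven in Sect.~\ref{sec.4}. The
volume-independent bound is derived in Sect.~\ref{sec.5}, and the open
problems are collected in the Conclusions.

\section{Lattice Theory and Its Symmetries}\label{sec.2}

We take a finite periodic hypercubic lattice in four dimensions, with at
least three sites in each direction. The gauge group $G\subset U(N)$ is
compact, connected and semisimple, and fixes no non-zero vector of
$\mathbb{C}^N$. The link configurations $U=(U_{xy})$ form a compact
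connected manifold $\cU$ with normalized Haar measure $dU$. The action
$S(U)$ is any real, continuous, gauge-invariant function. It may contain
sources for gauge-invariant operators and the logarithm of a strictly
positive quark determinant.

Matrices are paired by $v\cdot v'={\rm Re\,tr}\,v^\dagger v'$, summed
over links or sites. Let ${\cal V}$ be the real linear span of $\cU$,
and let $\cD\subset{\cal V}$ be the interior of the convex hull of
$\cU$. For $SU(2)$, $\cD$ is a product of open four-balls. Since
$\int dU\,U=0$, the function $J\cdot U$ is non-constant on $\cU$ for
every non-zero $J\in{\cal V}$.

Gauge transformations act by $U^g_{xy}=g_x^{-1}U_{xy}g_y$. We gauge-fix
the normal subgroup $\cG$ defined by $g_{x_0}=1$ at one site $x_0$,
which acts freely. Let $T_a$, $a=1,\dots,n$, be an orthonormal basis of
its Lie algebra; the index includes site and colour. We set
\be
X_af(U)=\frac{d}{dr}f\big(U^{\exp rT_a}\big)\Big|_{r=0},\qquad
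[f](U)=\int_\cG dg\,f(U^g),
\ee
with $\int dg=1$. The $X_a$ and the $T_a$ have the same totally
antisymmetric structure constants $f_{abc}$.

The orbit Laplacian is $\Delta=X_aX_a$. We write
$\Delta^{-1}f(U)=\int dg\,{\sf G}(g)f(U^g)$, where ${\sf G}$ is the
Green function of the Laplacian on $\cG$, so that
$\Delta\Delta^{-1}f=f-[f]$. Since ${\sf G}$ is integrable, $\Delta^{-1}$
preserves smoothness in $U$ and in any parameter.

\medskip\noindent{\it Admissible gauges.}
An admissible gauge is a pair $(\rho,K)$, consisting of a real function
and a real $n\times n$ matrix, both smooth in $U$ and in some parameters
$p^I$, such that
\be
\rho>0,\qquad [\rho]=1,\qquad K+K^T>0 .
\label{adm}
\ee
The density $\rho$ selects the representatives on each orbit, and $K$
will be the ghost propagator in the configuration $U$. The
conditions~(\ref{adm}) define a convex set.

We speak of a background gauge if $p=\hU\in\cU$ and
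\be
\rho(U^g,\hU^g)=\rho(U,\hU),\qquad
K(U^g,\hU^g)={\rm Ad}_g^{-1}\,K(U,\hU)\,{\rm Ad}_g
\label{cov}
\ee
for all gauge transformations, including those with $g_{x_0}\neq1$.

\medskip\noindent{\it BRST differential.}
The integration variables are $U$ and the ghost $C=C^aT_a$. The sources
of the link, ghost and antighost fields are $J,\zeta,\eta$, the mean
fields are $u,c,\bar c$, and the antifields are $u^*,c^*,\bs$. The
variables $J,u,u^*$ take values in ${\cal V}$, and the others in the Lie
algebra of $\cG$. The gradings are listed in Table~\ref{tab}. We define
\begin{align}
s&=C^aX_a-\frac12f_{abc}C^bC^c\frac{\partial}{\partial C^a},\qquad
d=\Omega^I\frac{\partial}{\partial p^I},\nonumber\\
\cQ&=J\cdot\frac{\partial}{\partial u^*}
-\zeta\cdot\frac{\partial}{\partial c^*}
-\eta\cdot\frac{\partial}{\partial\bs},\qquad D=s+d+\cQ .
\end{align}
All derivatives act from the left. In matrix form
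$sU_{xy}=-C_xU_{xy}+U_{xy}C_y$ and $sC=-C^2$. The operators $s,d,\cQ$
are nilpotent and anticommute, so $D^2=0$. The source term
\be
\Sigma=U\cdot J+C\cdot\zeta-u^*\cdot sU+c^*\cdot sC
\ee
satisfies $D\Sigma=0$.

\begin{table}
\begin{center}
\begin{tabular}{r||c|c|c|c|c|c|c|c|c|c|c|}
 &$\ U,u\ $&$\ C,c\ $&$\ \bar c\ $&$\ J\ $&$\ \zeta\ $&$\ \eta\ $
 &$\ u^*\ $&$\ c^*\ $&$\ \bs\ $&$\ p\ $&$\ \Omega\ $\\
\hline\hline
Ghost number&0&1&$-1$&0&$-1$&1&$-1$&$-2$&0&0&1\\
\hline
Grassmann parity&0&1&1&0&1&1&1&0&0&0&1\\
\hline
\end{tabular}
\caption{Gradings of the variables of the lattice theory.\label{tab}}
\end{center}
\end{table}

\medskip\noindent{\it Gauge-fixing factor.}
In the FP theory, integrating out the antighost and the
Nakanishi-Lautrup field leaves a $D$-closed factor of ghost number $n$.
We construct such a factor $\tau$ directly from $(\rho,K)$, in two
steps.

Let $\nu=C^1\cdots C^n$ and $\nu_a=\partial\nu/\partial C^a$. Then
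$s\nu=0$ and $C^b\nu_a=\delta^b_a\nu$. Moreover $s\nu_a=0$, because the
structure constants are traceless. The current
\be
j^a=X_a\Delta^{-1}(\rho-1)
\label{j}
\ee
satisfies $X_aj^a=\rho-1$, since $[\rho]=1$. Hence
\be
\sigma=\nu+D(j^a\nu_a)=\rho\,\big(\nu-\Omega^I\theta_I^a\nu_a\big),
\qquad \theta^a_I=-\frac1\rho\frac{\partial j^a}{\partial p^I},
\label{sigma}
\ee
is $D$-closed. When there is a single parameter $t$, with partner
$\Omega$, we allow any smooth $\theta$ that solves the continuity
equation
\be
\partial_t\rho+X_a(\rho\,\theta^a)=0 .
\label{cont}
\ee
Indeed $D\big(\rho(\nu-\Omega\theta^a\nu_a)\big)$ equals $\Omega\nu$
times the l.h.s.\ of eq.~(\ref{cont}).

The second step introduces $\bs$ and $\eta$. Let $h(r)\in\cG$ solve
\be
h^{-1}\frac{dh}{dr}=\big(K(U^{h})\,\bs\big)^aT_a,\qquad h(0)=1 .
\label{h}
\ee
By compactness $h\equiv h(1)$ exists and is smooth in $U,\bs,p$. Let
$\pi$ be the substitution
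\be
\pi U=U^h,\qquad \pi C=h^{-1}Ch+h^{-1}Dh ,
\ee
with all other variables fixed.

This substitution commutes with $D$. To see it, put $\tilde C=h^{-1}Ch$
and $\mu=h^{-1}Dh$. Then $D\mu=-\mu^2$ and
$D\tilde C=-\mu\tilde C-\tilde C^2-\tilde C\mu$, and one finds
\be
D(\pi C)=-(\pi C)^2,\qquad
D\,U^h_{xy}=-(\pi C)_xU^h_{xy}+U^h_{xy}(\pi C)_y .
\ee
The variations of the remaining variables contain neither $U$ nor $C$.
Therefore
\be
\tau=\pi\sigma\qquad\mbox{satisfies}\qquad D\tau=0 .
\ee
At $\Omega=0$ the factor $\tau$ depends only on $(\rho,K)$, and not on
$\theta$.

The generating functional is
\be
Z=e^W=\int dU\,e^{-S}\int d^nC\;e^{\Sigma}\,\tau ,
\label{Z}
\ee
where the Berezin integral extracts the coefficient of $\nu$, with $\nu$
written on the right. At $\bs=0$ one has $h=1$ and $h^{-1}Dh=-K\eta$.
Thus, to first order in $\Omega$, $\tau$ is $\rho$ times the delta
function $\prod_a(C-K\eta-\Omega^I\theta_I)^a$, and
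\be
Z\big|_{\bs=0}=\int dU\,e^{-S}\rho\;
e^{\Sigma}\Big|_{C=K\eta+\Omega^I\theta_I}+O(\Omega^2).
\label{Z0}
\ee
In particular, with all sources off, $Z=\int dU\,e^{-S}>0$.

\medskip\noindent{\it Existence of the vertex functional.}
Let $w=(c,\bar c,u^*,c^*,\bs)$. By a functional we mean a formal power
series in $w$ and $\Omega$ whose coefficients are smooth functions of
$u\in\cD$ and of $p$. The coefficients are the amplitudes with a given
number of ghost legs and insertions. At fixed ghost number the series
terminates in every variable except $\bs$.

With all sources but $J$ switched off, $W$ reduces to
\be
W_0(J)=\log\int dU\,\rho\,e^{-S+J\cdot U}.
\label{W0}
\ee
We denote by $\langle\cdot\rangle_J$ the average in the probability
measure defined by this integrand. The map $J\mapsto u=\langle
U\rangle_J$ is a diffeomorphism of ${\cal V}$ onto $\cD$. This is a
standard property of exponential families~\cite{BN}, and we recall the
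proof.

The Hessian of $W_0$ is the covariance of $U$, which is positive
definite because $J\cdot U$ is non-constant for $J\ne0$. So the map is
an injective local diffeomorphism, and its image is an open subset of
the convex hull. Conversely, for $u\in\cD$ there is an $\epsilon>0$ with
$\max_UJ\cdot U\ge J\cdot u+2\epsilon|J|$. Restricting the
integral~(\ref{W0}) to an $\epsilon$-ball around a maximizer gives
$W_0(J)-J\cdot u\ge\epsilon|J|-{\rm const}$. Hence $W_0(J)-J\cdot u$ has
a minimum, at which $\langle U\rangle_J=u$.

By eq.~(\ref{Z0}), at vanishing antifields and $\Omega$ the part of $W$
quadratic in $\zeta,\eta$ is $(\langle K\rangle_J\,\eta)\cdot\zeta$. The
matrix $\langle K\rangle_J$ has a positive symmetric part, so it is
invertible for every $J$. The equations
\be
u=\frac{\partial W}{\partial J},\qquad
c=-\frac{\partial W}{\partial\zeta},\qquad
\bar c=-\frac{\partial W}{\partial\eta}
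\ee
therefore have an invertible Jacobian at lowest order. They determine
$J,\zeta,\eta$ as functionals, order by order in $w$ and $\Omega$. Thus
\be
\Gamma=u\cdot J+c\cdot\zeta+\bar c\cdot\eta-W
\ee
is a functional on the domain $\cD$, which is the same for all actions,
gauges and backgrounds. With $\Gamma_\varphi=\partial\Gamma/\partial
\varphi$ one has $\Gamma_u=J$, $\Gamma_c=\zeta$ and
$\Gamma_{\bar c}=\eta$. The derivatives of $\Gamma$ and $W$ w.r.t.\ the
antifields, $p$ and $\Omega$ are opposite.

We will need one more property. The ghost-free part of $\Gamma$,
\be
\gamma(u)=\Gamma\big|_{w=\Omega=0}=\sup_J\big(J\cdot u-W_0(J)\big),
\label{gamma}
\ee
has compact sublevel sets in $\cD$. The supremum is lower semicontinuous
on the compact closure of $\cD$, so it suffices to show that it is
infinite on the boundary. At a boundary point $u$ choose $J\neq0$ with
$J\cdot(U-u)\le0$ on $\cU$. Equality holds only on a null set, since
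$J\cdot U$ is real analytic and non-constant. By dominated convergence
\be
\lambda J\cdot u-W_0(\lambda J)
=-\log\int dU\,\rho\,e^{-S+\lambda J\cdot(U-u)}
\longrightarrow+\infty\qquad(\lambda\to+\infty),
\ee
as claimed.

\medskip
The vertex functional obeys the following identities.
\begin{itemize}
\item the extended ST identity

The integral in eq.~(\ref{Z}) annihilates every $s$-variation. Only
terms of the form $s(Y^a\nu_a)=\pm(X_aY^a)\nu$ can contribute, and they
integrate to zero because $dU\,e^{-S}$ is gauge invariant and $\cU$ has
no boundary. From $D(e^\Sigma\tau)=0$ we get
\be
(d+\cQ)Z=0 .
\label{STZ}
\ee
We use the BV bracket in the conventions of~\cite{GPS,Quadri},
\be
(Y,Y')=\sum_{\phi=u,c,\bar c}
\Big[(-1)^{\epsilon_\phi(\epsilon_Y+1)}\,Y_\phi\cdot Y'_{\phi^*}
-(-1)^{\epsilon_{\phi^*}(\epsilon_Y+1)}\,Y_{\phi^*}\cdot Y'_\phi\Big],
\ee
where $\epsilon$ is the Grassmann parity. The Legendre transform of
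eq.~(\ref{STZ}) is
\be
d\Gamma+\Gamma_u\cdot\Gamma_{u^*}-\Gamma_c\cdot\Gamma_{c^*}
-\Gamma_{\bar c}\cdot\Gamma_{\bs}
=d\Gamma+\frac12(\Gamma,\Gamma)=0 .
\label{ST}
\ee

\item the background Ward identity

Let a gauge transformation act on $\hU$ and on the ${\cal V}$-valued
variables as on $U$, on the Lie algebra variables by ${\rm Ad}_g^{-1}$,
and on $\Omega$ as on a tangent vector. In a background gauge $j$ and
$h$ are covariant by eq.~(\ref{cov}), while $\nu$, $\Sigma$ and the
measure are invariant. With $z=(u,w)$ this gives
\be
\Gamma(z^g;\hU^g,\Omega^g)=\Gamma(z;\hU,\Omega).
\label{ward}
\ee
\end{itemize}

For $p=\hU$, eq.~(\ref{ST}) is the lattice form of the identity
postulated in~\cite{Quadri,BQ3}. Neuberger's argument does not apply to
it, because $\sigma$ contains the term $\nu$, which is closed but not
exact.

\section{Faddeev-Popov vs.\ Non-Perturbative Background Gauges}
\label{sec.3}

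The lattice background gauge condition and its FP matrix are
(cf.~\cite{CM})
\be
\cE=\frac12|U-\hU|^2,\qquad F_a=X_a\cE=-\hU\cdot X_aU,\qquad
M_{ab}=X_bF_a .
\ee
For smooth fields, $F$ and $M$ reduce in lattice units to
$-D_\mu[\hat A](A-\hat A)_\mu$ and $-D_\mu[\hat A]D_\mu[A]$. Notice that
$F$ is linear in $U$ and bounded.

With $s\bar C=iB$, the Euclidean $R_\xi$ gauge-fixing term is
$-(s+d)\big[\bar C\cdot(F+\frac{i\xi}{2}B)\big]$, where $\xi>0$. We add
$-i\bs\cdot B-\bar C\cdot\eta$ and integrate over $B$ and $\bar C$. Up
to a constant the result is
\be
\tau_\FP=\cN(F+\bs)\prod_aD(F_a+\bs_a),\qquad
\cN(y)=\frac{v}{(2\pi\xi)^{n/2}}\,e^{-|y|^2/2\xi},
\label{tauFP}
\ee
where $v$ is the Riemannian volume of $\cG$. This is the familiar
pull-back of a Gaussian volume form~\cite{BBRT}, and it is $D$-closed.
Its density is $\rho_\FP=\cN(F)\det M$.

\medskip\noindent{\it The B-equation must be given up.}
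Besides the ST identity, Ref.~\cite{Quadri} assumes the linear
B-equation. After elimination of $B$ it reads
\be
\xi\frac{\partial Z}{\partial\bs}
=-\big(F(\partial/\partial J)+\bs\big)Z .
\label{Beq}
\ee
Suppose that $Z$ obeys both eq.~(\ref{STZ}) and eq.~(\ref{Beq}), and
that it reduces to $\int d\mu(U)\,e^{J\cdot U}$, for some finite signed
measure $\mu$ on $\cU$, when only $J$ is switched on. With only $\bs$
switched on, eq.~(\ref{Beq}) gives
\be
Z(\bs)=e^{-|\bs|^2/2\xi}\int d\mu(U)\,e^{-\bs\cdot F/\xi}.
\ee
The r.h.s.\ is an entire function, and it tends to zero for large real
$\bs$ because $F$ is bounded. On the other hand, the term linear in
$\eta$ of eq.~(\ref{STZ}) at $J=\zeta=0$ says that it is constant. So
the partition function vanishes.

For $\tau=\tau_\FP$ this is Neuberger's zero~\cite{Neuberger}. The
underlying conflict between a bounded $F$ and a Gaussian distribution
was pointed out in~\cite{bounded}. The argument shows that no measure on
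$\cU$ with non-zero total mass satisfies both identities. Since
eq.~(\ref{old}) uses the ST identity alone, that is the one to keep.

\medskip\noindent{\it Admissible $R_\xi$-gauges.}
Call an open set $R$ of pairs $(U,\hU)$ copy-free if it is invariant
under simultaneous gauge transformations, $M+M^T>0$ on $R$, and, for
each $\hU$, $F$ is injective on the part of every orbit that lies in
$R$. Let $\chi$ be a smooth invariant function supported in $R$, with
$0\le\chi\le1$. We define
\be
\rho=\chi\rho_\FP+\big(1-[\chi\rho_\FP]\big)\frac{1-\chi}{[1-\chi]},
\qquad K=\chi M^{-1}+(1-\chi){\bf 1}.
\label{Rxi}
\ee

This is an admissible background gauge. No orbit lies entirely in $R$,
since $M+M^T\le0$ at a maximum of $\cE$; hence $[1-\chi]>0$. On $R$ we
have $\det M>0$ and may use $F$ as integration variable along the orbit.
Thus $[\chi\rho_\FP]$ is at most the Gaussian measure of the bounded
range of $F$, and is strictly less than one. It follows that $\rho$ is
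smooth and positive, and $[\rho]=1$ by inspection. Finally $M^{-1}$ has
a positive symmetric part on $R$, and all the ingredients are covariant.

In the interior of the set $\chi=1$ we have $K=M^{-1}$, and
eq.~(\ref{h}) gives $dF(U^h)/dr=MK\bs=\bs$. Hence $\pi F=F+\bs$ there
for small $\bs$. At $\Omega=0$ we also have $\sigma=\cN(F)\prod_aDF_a$.
Since $\pi$ commutes with $D$,
\be
\tau=\tau_\FP\qquad
\mbox{in the interior of }\{\chi=1\},\mbox{ at }\Omega=0,
\label{agree}
\ee
to all orders in $\bs$. The auxiliary $\Omega$-vertex $\theta_I$ may
differ from its FP value $-M^{-1}\partial F/\partial p^I$. In this
region both solve the same continuity equation.

It remains to exhibit copy-free sets. Let ${\cal C}$ be any compact
invariant set of pairs for which $U$ is the only absolute minimum of
$\cE$ on its orbit and $M>0$. These are the regular points of the
fundamental modular region. The diagonal $U=\hU$ is an example, since
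there $M_{ab}=X_aU\cdot X_bU$ and $\cG$ acts freely.

For small $\epsilon$, the $\epsilon$-neighbourhood of ${\cal C}$ is
copy-free. Positivity of $M+M^T$ follows by continuity. If injectivity
failed, there would be pairs $(U_k,\hU_k)$ and $(U_k^{g_k},\hU_k)$
converging to points of ${\cal C}$, with $g_k\ne1$ and equal values of
$F$. Uniqueness of the minimum forces $g_k=e^{\omega_k}$ with
$\omega_k\to0$. For large $k$ we reach the contradiction
\be
0=\omega_k\cdot\big(F(U_k^{g_k})-F(U_k)\big)
=\int_0^1dr\;\omega_k\cdot M\big(U_k^{\exp r\omega_k}\big)\,\omega_k>0 .
\ee

We can thus leave the FP integrand unchanged near any such ${\cal C}$,
for all backgrounds at once. If ${\cal C}$ contains the diagonal, the
expansion around $U=\hU$ at $\Omega=0$ gives exactly the FP Feynman
rules of the background $R_\xi$-gauge.

\medskip
A second family of examples is the background version of the gauge
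of~\cite{ZPJL},
\be
\rho=\frac{e^{-\kappa\cE}}{[e^{-\kappa\cE}]},\qquad\kappa>0,
\label{ZPJL}
\ee
with, for instance, the matrix $K$ of eq.~(\ref{Rxi}). As
$\kappa\to\infty$ this density concentrates on the absolute minima of
$\cE$.

\section{Global Canonical Transformation for the Background Dependence}
\label{sec.4}

Consider a smooth path $(\rho_t,K_t)$, $0\le t\le1$, of admissible
gauges and a smooth solution $\theta$ of eq.~(\ref{cont}). A path of
backgrounds is a special case. Write $\Gamma=\Gamma_t+\Omega\Psi_t$. The
two components of eq.~(\ref{ST}) are
\be
(\Gamma_t,\Gamma_t)=0,\qquad\partial_t\Gamma_t=-(\Psi_t,\Gamma_t).
\label{inf}
\ee
This proves the lattice form of eq.~(\ref{old}). We now integrate it.

\medskip\noindent{\it Choice of the generator.}
From eq.~(\ref{Z0}) and $\Psi_t=-\partial W/\partial\Omega$ we read off
\be
\Psi_t=-\zeta\cdot\langle\theta\rangle_J-u^*\cdot V_t(u)+O(w^2),
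\qquad V_t(u)=\langle\theta^aX_aU\rangle_{J=\partial\gamma_t/\partial u}.
\label{Psi}
\ee
The first term contains a part linear in $\bar c$. It shifts $\bs$ away
from zero, so the flow of $\Psi_t$ does not preserve the surface $w=0$
on which the amplitudes are defined.

This term can be removed. Each source $\partial\Gamma_t/\partial\phi$
equals $\pm(\Gamma_t,\phi^*)$, so it has vanishing bracket with
$\Gamma_t$ by the Jacobi identity and the first of eqs.~(\ref{inf}). The
same is true of any function of the sources. Hence the subtracted
generator
\be
\tilde\Psi_t=\Psi_t+\frac{\partial\Gamma_t}{\partial c}\cdot
\langle\theta\rangle_{J=\partial\Gamma_t/\partial u}
=-u^*\cdot V_t(u)+O(w^2)
\label{Psitilde}
\ee
also satisfies
\be
\partial_t\Gamma_t=-(\tilde\Psi_t,\Gamma_t).
\label{transport}
\ee
Its flow is given by $\dot z=(\tilde\Psi_t,z)$, that is
\be
\dot\phi=-\frac{\partial\tilde\Psi_t}{\partial\phi^*},\qquad
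\dot\phi^*=\frac{\partial\tilde\Psi_t}{\partial\phi}.
\label{ham}
\ee
By eq.~(\ref{Psitilde}) these equations have the form
$\dot u=V_t(u)+O(w)$ and $\dot w=O(w)$.

\medskip\noindent{\it Completeness of the flow.}
We expand the solution in powers of the initial value of $w$. At order
zero we must solve $\dot u=V_t(u)$ in the open set $\cD$. At $w=0$
eq.~(\ref{transport}) reads
\be
\partial_t\gamma_t+V_t\cdot\frac{\partial\gamma_t}{\partial u}=0,
\ee
so $\gamma_t(u(t))$ is constant along a solution. Eqs.~(\ref{W0})
and~(\ref{gamma}) give
\be
|\gamma_t-\gamma_0|\le L\equiv\max_{U,t}\big|\log(\rho_t/\rho_0)\big|
<\infty .
\ee
A solution starting at time $t_0$ therefore stays in the set
$\gamma_0\le\gamma_{t_0}(u(t_0))+L$. We showed in Sect.~\ref{sec.2} that
this is a compact subset of $\cD$. Hence the solution exists on all of
$[0,1]$, forwards and backwards.

At order $k\ge1$, eq.~(\ref{ham}) is a linear differential equation for
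the $k$-th coefficient. Its inhomogeneous term is polynomial in the
coefficients of order $1,\dots,k-1$, and all its data are smooth along
the trajectory just found. So it too has a solution on $[0,1]$, smooth
in the initial value of $u$ and in any further parameter. We obtain a
map $\Phi_t:z(0)\mapsto z(t)$ whose components are functionals, and
whose inverse is the backward flow.

\medskip\noindent{\it Canonicity.}
A family of functionals $Y_t$ solves
$\partial_tY_t=-(\tilde\Psi_t,Y_t)$ if and only if $Y_t\circ\Phi_t$ is
independent of $t$. By the Jacobi identity the bracket of two solutions
is a solution. Hence $\Phi_t$ preserves the BV bracket, and
eq.~(\ref{transport}) gives
\be
\Gamma_t\circ\Phi_t=\Gamma_0,\qquad0\le t\le1 .
\label{path}
\ee

\medskip\noindent{\it The covariant homotopy.}
Now let $(\rho,K)$ be a background gauge, and let $\Gamma_{\hU}$ be its
vertex functional at $\Omega=0$. We keep $\hU$ fixed and use the
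convexity of the conditions~(\ref{adm}):
\be
\rho_t=1-t+t\rho,\qquad K_t=(1-t){\bf 1}+tK,\qquad
\theta^a=-\frac{j^a}{1-t+t\rho}.
\label{homotopy}
\ee
Here $j$ is the current~(\ref{j}) of $\rho$, so eq.~(\ref{cont}) holds.
We call $\Phi_{\hU}$ the resulting map $\Phi_1$. The
data~(\ref{homotopy}) are smooth in $\hU$ and covariant. Therefore
$\tilde\Psi_t$ is invariant under simultaneous gauge transformations,
and $\Phi_{\hU}$ is smooth in $\hU$ and covariant.

The starting point $(\rho_0,K_0)=(1,{\bf 1})$ does not involve the
background, and its vertex functional can be computed.
Eq.~(\ref{h}) gives $h=\exp\bs$. Since $\det{\rm Ad}_h=1$,
\be
\tau=\prod_a(C-E\eta)^a,\qquad
E=\frac{e^{{\rm ad}\,\bs}-1}{{\rm ad}\,\bs},
\ee
at $\Omega=0$. The ghost is thus frozen at the $U$-independent value
$c=E\eta$. The term $u^*\cdot sU$ is then linear in $U$ and merely
shifts $J$. Taking the Legendre transform we arrive at our main result.

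\medskip
{\it For every action $S$, every admissible background gauge and every
$\hU\in\cU$, the map $\Phi_{\hU}$ is an invertible canonical
transformation, defined for all $u\in\cD$, and}
\be
\Gamma_{\hU}\circ\Phi_{\hU}=\Gamma_\inv\equiv
\gamma_\inv(u)+u^*\cdot su-c^*\cdot sc
+\bar c\cdot\frac{{\rm ad}\,\bs}{e^{{\rm ad}\,\bs}-1}\,c .
\label{main}
\ee
{\it Here $su_{xy}=-c_xu_{xy}+u_{xy}c_y$ and $sc=-c^2$ are the classical
BRST transformations, and $\gamma_\inv$ is the gauge-invariant Legendre
transform of $\log\int dU\,e^{-S+J\cdot U}$. The map $\Phi_{\hU}$ is
smooth in $\hU$ and obeys $\Phi_{\hU^g}(z^g)=\Phi_{\hU}(z)^g$. Any two
backgrounds are related by}
\be
\Gamma_{\hU'}\circ\Phi_{\hU'\hU}=\Gamma_{\hU},\qquad
\Phi_{\hU'\hU}=\Phi_{\hU'}\circ\Phi_{\hU}^{-1}.
\label{two}
\ee

\medskip
In the ghost-free sector the result says that
$\gamma_{\hU}(u(1))=\gamma_\inv(u(0))$ along the solutions of
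\be
\dot u=-\,\frac{\int dU\,e^{-S+J\cdot U}\;j^aX_aU}
{\int dU\,e^{-S+J\cdot U}\,(1-t+t\rho)}\;
\bigg|_{J=\partial\gamma_t/\partial u},
\label{ghostfree}
\ee
and that $u(0)\mapsto u(1)$ is a diffeomorphism of $\cD$. The velocity
is the average of an infinitesimal gauge transformation. Its parameter
$\theta$ is given in closed form by eqs.~(\ref{j}) and~(\ref{homotopy}),
and is the same for all couplings and all physical sources.

We add three remarks. First, no path of backgrounds enters
eq.~(\ref{two}), and $\Phi_{\hU''\hU'}\circ\Phi_{\hU'\hU}=
\Phi_{\hU''\hU}$ holds exactly. A lattice instanton or vortex is treated
in the same way as a weak field. Nothing is expanded around it, so its
zero modes need no separate treatment.

Second, the r.h.s.\ of eq.~(\ref{main}) is the same in all admissible
gauges. Changes of $\xi$, and changes in the weights of the Gribov
copies, are therefore canonical as well. This is an integrated,
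non-perturbative form of the Nielsen identity~\cite{Nielsen,flow}.

Third, a condition on $[\rho]$ is necessary. The minimum of
$\gamma_{\hU}$ is $-\log\int dU\,e^{-S}[\rho]$, and a change of
variables preserves it. If the background dependence of $\gamma_{\hU}$
is a change of variables for every $\cG$-invariant $S$, then $[\rho]$ is
independent of $\hU$. It can then be absorbed into $e^{-S}$, which leads
back to $[\rho]=1$.

\section{A Bound Uniform in the Volume}\label{sec.5}

The proof above uses compactness and gives no control on the size of the
transformation in a large volume. We obtain such control for $G=SU(N)$
in the gauge~(\ref{ZPJL}) with $\kappa<N/32$. The action remains
arbitrary. The method is that of Helffer and Sj\"ostrand~\cite{HS}. The
positive curvature of $SU(N)$ plays the same role as in the strong
coupling analysis of~\cite{SZZ}. Here it is used along the orbits, so it
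restricts $\kappa$ and not the gauge coupling.

Let $\Lambda$ be the set of endpoints of the links on which $\hU$ and
$\hU'$ differ, and let $\delta$ be the largest geodesic distance between
corresponding links. We join the two backgrounds by geodesics, so that
$|\partial_t\hU_{xy}|\le\delta$. We solve eq.~(\ref{cont}) by
$\theta^a=X_af$, where
\be
{\cal L}f\equiv(\Delta-\kappa F_aX_a)f=-\partial_t\log\rho,\qquad
[\rho f]=0 .
\label{poisson}
\ee
On each orbit ${\cal L}$ is elliptic and symmetric w.r.t.\ $\rho\,dg$,
and its kernel consists of the constants. Since $[\partial_t\rho]=0$,
the solution exists and is unique. By elliptic regularity it is smooth
in $U$ and $t$.

An orbit is a Riemannian product of copies of $SU(N)$, each with Ricci
curvature $N/2$ in our metric. The Hessian of $\cE$ is $H=(M+M^T)/2$,
and $-\partial_t\log\rho$ equals $\kappa\,\partial_t\cE$ up to a
constant on the orbit. We take the gradient of eq.~(\ref{poisson}),
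commute the derivatives, and project on the factor at the site $x$. This
gives the Bochner identity
\be
\frac12{\cal L}|\theta_x|^2=|\nabla\theta_x|^2+\frac N2|\theta_x|^2
+\kappa\,\theta_x\cdot\big(H\theta+\partial_tF\big)_x .
\label{bochner}
\ee

Along $\exp(r\omega)$, the link $xy$ contributes
\be
-{\rm Re\,tr}\,\hU_{xy}^\dagger\big(\omega_x^2U_{xy}
-2\omega_xU_{xy}\omega_y+U_{xy}\omega_y^2\big)
\ee
to the second derivative of $\cE$. By the Cauchy-Schwarz inequality,
$\|H_{xx}\|\le8$ and $\|H_{xy}\|\le1$ for neighbouring sites, and the
other blocks vanish. Similarly $|\partial_tF_x|\le8\delta\,
1_\Lambda(x)$.

Let $m_x=\max|\theta_x|$ on the orbit, with $m_{x_0}=0$. Where this
maximum is attained, the l.h.s.\ of eq.~(\ref{bochner}) is non-positive.
Hence
$\frac N2m_x\le\kappa\big(8m_x+\sum_{y\sim x}m_y+8\delta\,
1_\Lambda(x)\big)$, that is
\be
m_x\le q\,\Big(\frac18\sum_{y\sim x}m_y+\delta\,1_\Lambda(x)\Big),
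\qquad q=\frac{16\kappa}{N-16\kappa}<1 .
\ee
We iterate this inequality. The term with $k$ neighbour averages of
$1_\Lambda$ is at most $\delta q^{k+1}$, and it vanishes for
$k<{\rm dist}(x,\Lambda)$. Thus
$m_x\le\delta\,q^{1+{\rm dist}(x,\Lambda)}/(1-q)$.

By eq.~(\ref{Psi}), the component of $V_t$ on the link $xy$ is a
probability average of $-\theta_xU_{xy}+U_{xy}\theta_y$. Integrating
over $t$, we find that the diffeomorphism $u\mapsto u'$ of $\cD$
provided by eq.~(\ref{path}) satisfies
\be
\gamma_{\hU'}(u')=\gamma_{\hU}(u),\qquad
|u'_{xy}-u_{xy}|\le\frac{2\delta}{1-q}\;
q^{\,1+{\rm dist}(\{x,y\},\Lambda)} .
\label{bound}
\ee
The constants do not depend on $u$, on the volume or on $S$. A local
change of background is therefore compensated by an exponentially
localized displacement of the mean field. This map need not coincide
with the one in eq.~(\ref{two}); the two differ by a symmetry of the
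vertex functional.

\section{Conclusions}

We have constructed the vertex functional of lattice Yang-Mills theory
in a background gauge and derived the extended ST identity assumed
in~\cite{Quadri,BQ3}. We have then integrated the associated canonical
flow for all couplings, mean fields and backgrounds. The outcome is the
normal form~(\ref{main}), in which the background, the gauge parameter
and the weights of the Gribov copies appear only in the canonical
transformation.

The result has definite limits. The $R_\xi$-gauges~(\ref{Rxi}) are
non-local outside the region where they coincide with the FP
prescription, and we have not estimated the probability of that region
in a large volume. The linear B-equation is necessarily lost, and we do
not claim the linear antighost equation. The strict Landau gauge is not
covered: there the mean field obeys $F(u,\hU)=0$, so the domain of the
vertex functional itself moves with the background.

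The main open problem is the continuum limit. A first step would be to
extend the bound~(\ref{bound}) to large $\kappa$. There the curvature
term in eq.~(\ref{bochner}) no longer dominates the FP matrix, and one
needs information on the gauge orbits that are typical for the action
$S$.

\end{document}
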